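# When is the codegree Turán density of a long tight cycle equal to 1/3?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Luo and Sankar, and independently Ma and Rong, proved that a long $r$-uniform tight cycle of length $\ell$ has codegree Turán density at most $1/3$ when $r/\gcd(r,\ell)$ is odd. We improve this bound in every case in which it was not known to be sharp, and so determine exactly when equality holds. We also prove that every tight cycle with $r\nmid\ell$ has codegree Turán density at least $1/4$. The previous lower bounds could be arbitrarily close to zero.

## 1. Introduction

The tight cycle $C_\ell^r$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $r$ consecutive vertices. The codegree Turán density $\gamma(F)$ of an $r$-graph $F$ is the limit of $\mathrm{ex}_{r-1}(n,F)/n$, where $\mathrm{ex}_{r-1}(n,F)$ is the largest minimum codegree of an $F$-free $r$-graph on $n$ vertices [5].

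Throughout, $3\le r<\ell$ and $r\nmid\ell$. Put
$$g=\gcd(r,\ell),\qquad q=r/g.$$
Let $p$ be the least prime factor of $q$, and let $t$ be the least odd integer with $t\ge\max(3,g)$. The best previous results are as follows.

- Han, Lo and Sanhueza-Matamala [2] proved that $\gamma(C_\ell^r)=1/2$ if $q$ is even and $\ell\ge2r^2$. Their construction always gives $\gamma(C_\ell^r)\ge1/p$; see [1, 4].
- Balogh, Luo and Sankar [1], and independently Ma and Rong [4], proved that $\gamma(C_\ell^r)\le1/3$ if $q$ is odd and $\ell$ is large. The case $r=3$ is due to Piga, Sanhueza-Matamala and Schacht [6].
- Ma and Rong [4] proved that $\gamma(C_\ell^r)\ge1/t$.

For long cycles, the open cases are therefore those with
$$\gcd(q,6)=1\quad\text{and}\quad g\ge4. \tag{$*$}$$
Here the known bounds are $\max(1/p,1/t)\le\gamma(C_\ell^r)\le1/3$, and the lower bound is at most $1/5$. We improve both bounds in all these cases.

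**Theorem 1.** For all $3\le r<\ell$ with $r\nmid\ell$, we have $\gamma(C_\ell^r)\ge1/4$.

**Theorem 2.** For every $r$ there is $\varepsilon_r>0$ such that $\gamma(C_\ell^r)\le1/3-\varepsilon_r$ for all sufficiently large $\ell$ satisfying $(*)$.

**Corollary 3.** If $r\nmid\ell$ and $\ell$ is sufficiently large in terms of $r$, then
$$\begin{cases}\gamma(C_\ell^r)=1/2&\text{if $q$ is even},\\ \gamma(C_\ell^r)=1/3&\text{if $q$ is odd, and $3\mid q$ or $g\le3$},\\ 1/4\le\gamma(C_\ell^r)\le1/3-\varepsilon_r&\text{otherwise.}\end{cases}$$

We do not determine the exact value in the last case, and $\varepsilon_r$ comes from a compactness argument.

## 2. The lower bound

We follow the edge-type approach of Ma and Rong [4]. The new ingredient is a pattern in the plane. Call two points of $\mathbb Z^2$ adjacent if each coordinate differs by at most 1.

**Lemma 4.** For every odd $q\ge5$ there is a set $T\subseteq\mathbb Z^2$ such that:

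1. $T$ meets every translate of $\{0,1\}^2$;
2. on each connected component of $T$, some integer linear form $\alpha u+\beta v$ takes a constant value not divisible by $q$.

*Proof.* We make $T$ invariant under translation by $(2q,0)$ and $(q,q)$. It suffices to specify the rows $T_v=\{u:(u,v)\in T\}$ modulo $2q$ for $2\le v\le q+1$. Put
$$T_2=\{2,4,\dots,q-1\},\qquad T_3=\{q+1,q+3,\dots,2q\},$$
$$T_4=\{1,3,\dots,q\},\qquad T_5=\{q+2,q+4,\dots,2q-1\}.$$
For $6\le v\le q+1$, let $T_v$ consist of all odd integers if $v$ is even, and let it be empty if $v$ is odd. Note that $T_{q+2}=T_2+q=T_5$. For $q=5$ the pattern is:

```
v=6   . X . X . X . X . X
v=5   . . . . . . . X . X
v=4   . X . X . X . . . .
v=3   X . . . . . X . X .
v=2   . . X . X . . . . .
v=1   X . X . X . X . X .
u=    0 1 2 3 4 5 6 7 8 9
```

The set $T_v\cup T_{v+1}$ consists of the even integers for $v=2$, and of the odd integers for $4\le v\le q+1$. The set $T_3\cup T_4$ also contains one of any two consecutive integers. This proves (1).

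Points in rows 3 and 4 have no neighbours in other rows. Up to the periods, their components are singletons and the two pairs
$$\{(0,3),(1,4)\},\qquad\{(q+1,3),(q,4)\}.$$
On these components we have $v\in\{3,4\}$, $v-u=3$ and $u+v=q+4$, respectively.

All other components are vertical. Up to the periods, each either meets row 2 or row 5, in which case $q\nmid u$, or is a singleton in one of the rows $6,8,\dots,q+1$, in which case $q\nmid v$. ∎

*Proof of Theorem 1.* If $q$ is even or $q=3$, use the bound $1/p$. Otherwise, label $n$ vertices as evenly as possible by the four vectors in $\{0,1\}^2$. Let an $r$-set be an edge when its label sum lies in $T$. By (1), the minimum codegree is at least $\lfloor n/4\rfloor-r$.

Suppose this hypergraph contains $C_\ell^r$. Consecutive edges have equal or adjacent label sums, so all these sums lie in one component of $T$. By (2), there is an integer weighting $f$ of the vertices under which every edge of the cycle has the same weight $c$, with $q\nmid c$.

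Consider the $\ell/g$ edges whose starting positions lie in a fixed residue class modulo $g$. They cover each vertex of the cycle exactly $q$ times, so $(\ell/g)c=q\sum_x f(x)$. Since $\gcd(\ell/g,q)=1$, we get $q\mid c$, a contradiction. ∎

If $g>1$, the residue class can be chosen to avoid any one edge, as in [4]. Thus, under $(*)$, both our bounds also hold for the tight cycle minus an edge.

## 3. A limit hypergraph

The rest of the paper proves Theorem 2 by contradiction. We first pass to an infinite hypergraph in which any three disjoint neighbourhoods essentially partition the vertices. Sections 4 and 5 analyse the links that split into three parts. Section 6 finishes with a parity argument.

A *face* is any set $S$ of $r-1$ vertices. Its *neighbourhood* is $N(S)=\{v:S+v\text{ is an edge}\}$. We write $A\subseteq^*B$ if $A\setminus B$ is finite. A *closed walk of length $m$* is a homomorphism from $C_m^r$.

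We use one standard consequence of supersaturation: $\gamma(F)$ is unchanged if all homomorphic images of $F$ are forbidden. See [3, Lemma 2.3] and [1, Section 4].

**Lemma 5.** Suppose Theorem 2 fails for $r$. Then there are a nonzero residue $\rho$ modulo $r$, with $g=\gcd(r,\rho)$ and $q=r/g$ satisfying $(*)$, and an $r$-graph $H$ on a countable set $V$, such that:

- **(H0)** $H$ has no closed walk of length congruent to $\rho$ modulo $r$.
- **(H1)** Every neighbourhood is infinite.
- **(H2)** For faces $S_1,\dots,S_m$ and a vertex $v$ outside them, infinitely many vertices belong to exactly the same sets $N(S_i)$ as $v$.
- **(H3)** If three faces have pairwise disjoint neighbourhoods, these neighbourhoods cover all vertices outside the three faces.

*Proof.* There are lengths $\ell_n\to\infty$ in one such residue class $\rho$ with $\gamma(C_{\ell_n}^r)\ge1/3-o(1)$. Hence there are $r$-graphs $H_n$, of order tending to infinity and relative minimum codegree at least $1/3-o(1)$, with no closed walk of length $\ell_n$. Repeating $r$ consecutive vertices lengthens a closed walk by $r$. So $H_n$ has no shorter closed walk in this residue class either.

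Sample an infinite sequence of independent uniform vertices of $H_n$. This defines a random $r$-graph on $\mathbb N$. By compactness, a subsequence converges in distribution to a random $r$-graph $H$, which almost surely satisfies (H0).

Fix the faces and the vertex $v$ under consideration, and $M$ further vertices.

- The probability that none of the $M$ vertices lies in $N(S)$ is at most $(2/3)^M+o(1)$.
- The probability that none has the same membership pattern as $v$ is at most $2^m\max_{0\le\tau\le1}\tau(1-\tau)^M\le2^m/M$.
- Given the images of three faces, let $\tau$ be the proportion of vertices of $H_n$ in at least two of their neighbourhoods. Unless a face has a repeated vertex, which has probability $o(1)$, the proportion in none is at most $2\tau+o(1)$. So the probability that $v$ is in none, while none of the $M$ vertices is in two, is at most $2/M+o(1)$.

Let $n\to\infty$ and then $M\to\infty$. The $M$ vertices may avoid any prescribed finite set, and there are countably many conditions. Thus (H1)–(H3) hold almost surely. ∎

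Fix this $H$. We have $q\ge5$ and $r\ge4q$. By (H1) and (H3), no four neighbourhoods are pairwise disjoint.

### Classes

We use the transposition classes of [1], which come from Sankar's work [7]. A *move* replaces one entry of an ordered edge so that the result is again an ordered edge. For vertices $u,v$ of an edge $e$, write $u\sim v$ if $u=v$, or if some sequence of moves has the net effect of transposing $u$ and $v$.

The permutations obtainable by moves form a group, so $\sim$ is an equivalence relation on $e$. We call its equivalence classes the *classes* of $e$.

- **(C1)** A move preserves the classes, with the new vertex taking the place of the old one.
- **(C2)** If $N(e-u)\cap N(e-v)\ne\varnothing$, then $u\sim v$.
- **(C3)** Every edge has a class whose size is not divisible by $q$.

Property (C1) holds because moves are reversible. For (C2), a common neighbour $z$ gives the moves $(u,v)\to(z,v)\to(z,u)\to(v,u)$.

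Suppose (C3) fails. Order the edge as $(x_1,\dots,x_r)$ so that positions congruent modulo $g$ lie in the same class. Choose $0<j<r$ with $j\equiv-\rho\pmod r$. Some sequence of moves then leads to $(x_{j+1},\dots,x_r,x_1,\dots,x_j)$. Concatenate the ordered edges in this sequence and append $x_{j+1},\dots,x_r$. Any $r$ consecutive entries form an edge, and the sequence begins and ends with $x_1,\dots,x_r$. This gives a closed walk of length congruent to $\rho$, contrary to (H0).

By (C2) and (C3), every edge has two or three classes.

### Blocks

Suppose $N_1,N_2,N_3$ are pairwise disjoint neighbourhoods. Let $V_i$ be the union of all neighbourhoods having finite symmetric difference with $N_i$. By (H2), every such neighbourhood $N(S)$ equals $V_i\setminus S$. The sets $V_1,V_2,V_3$ are disjoint by (H2), and cover all but finitely many vertices by (H3). We call each $V_i$ a *block* and the triple a *frame*.

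Let $Y$ be a block.

- **(B1)** If two sets, each a neighbourhood or a block, intersect, then their intersection is infinite.
- **(B2)** If $N(S)\subseteq^*Y$, then $N(S)=Y\setminus S$. In particular, this holds if $N(S)$ misses the other two blocks of a frame containing $Y$. Also, any block $Y'\subseteq^*Y$ equals $Y$.
- **(B3)** If $u,v$ lie in an edge $e$, with $v\in Y$ and $Y\subseteq^*N(e-u)$, then $u\sim v$.

Here (B1) follows from (H2), (B2) from (B1) and (H3), and (B3) from (B1) and (C2).

## 4. Links

A *base* is a set $U$ of $r-2$ vertices. Its *link* $L(U)$ is the graph on $V\setminus U$ in which $xy$ is an edge when $U+x+y$ is an edge of $H$. We write $K(A,B)$ and $K(A)$ for complete bipartite and complete graphs. In describing a link, the vertices of $U$ are understood to be deleted.

Call $U$ *split* if some edge $U+x+y$ has $x\not\sim y$. The component of $xy$ in $L(U)$ is then bipartite, since otherwise moves inside it would transpose $x$ and $y$. Call its two parts the *sides*. Moves inside this component connect all its edges while respecting the sides. It therefore makes sense to say that a vertex of $U$ is equivalent to a side.

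Suppose this component is not spanning. A neighbourhood in each side and one outside the component give a frame. By (B2),
$$L(U)=K(V_1,V_2)\cup K(V_3),\qquad V\setminus U\subseteq V_1\cup V_2\cup V_3.$$
We then call $U$ a *junction*, with sides $V_1,V_2$ and *clique* $V_3$. The two ends of an edge in the clique are equivalent. We will often use the following observation.

**(J)** If the link of a split base has an edge with equivalent ends, then the base is a junction and that edge lies in its clique.

For a block $Y$, a *$Y$-base* is a split base with link $K(Y,V\setminus Y)$. By (B2), if a split base is not a junction and has a side $X\subseteq^*Y$, then it is a $Y$-base.

**Lemma 6.** Let $V_i,V_j,V_k$ be a frame. Suppose that $U$ is split, that the bipartite component of $L(U)$ contains $K(V_i,V_j)$, and that $L(U)$ has no edge between $V_i$ and $V_k$. Then $U$ is either a $V_j$-base or a junction with sides $V_i,V_j$ and clique $V_k$.

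*Proof.* If $U$ is a junction, apply (B2). Otherwise, suppose some $z\in V_k$ lies on the side of $V_j$. Its neighbourhood misses $V_i$ and $V_j$, so it consists of all other vertices of $V_k\setminus U$. Each of these then has exactly one neighbour in $V_k$, contrary to (B1). So the side of $V_j$ has only finitely many vertices outside $V_j$, and $U$ is a $V_j$-base. ∎

Let $|W|=r-3$ and let $Y$ be a block. Call $(W,Y)$ *standard* if the following holds for all $x\notin Y\cup W$ and $y\in Y\setminus W$: every edge containing $W+x+y$ has exactly two classes, one of which is $(W\cap Y)+y$.

**Lemma 7.**

(a) If $(W,Y)$ is standard, then $N(W+y+y')=Y\setminus(W+y+y')$ for all distinct $y,y'\in Y\setminus W$. Moreover, $W\not\subseteq Y$.

(b) Let $U$ be a $Y$-base. Replacing a vertex of $U\cap Y$ by a vertex of $Y\setminus U$ gives a $Y$-base. For every $u\in U\setminus Y$, the pair $(U-u,Y)$ is standard.

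*Proof.* (a) An edge $W+x+y+y'$ with $x\notin Y$ would have $(W\cap Y)+y$ and $(W\cap Y)+y'$ as its two classes, and neither contains $x$. So the first assertion follows from (B2). If $W\subseteq Y$, then (B3) gives an edge with only one class.

(b) Consider an edge $e=U+x+y$ with $y\in Y$, and let $w\in U$. The infinite set $N(e-w)$ meets $N(e-x)$ or $N(e-y)$, so $w\sim x$ or $w\sim y$. If $w\in Y$, then $w\sim y$ by (B3). Conversely, if $w\sim y$, then $N(e-w)$ misses $N(e-x)$. By (B2) it equals $Y\setminus(e-w)$, and in particular $w\in Y$.

Thus every such edge has classes $e\cap Y$ and $e\setminus Y$, and any one of its vertices in $Y$ can be replaced by any vertex of $Y\setminus e$. Both assertions follow. ∎

### Junctions

Let $U$ be a junction with sides $V_1,V_2$ and clique $V_3$. In this subsection, $x$, $y$ and $z$, with or without decorations, denote vertices outside $U$ in $V_1$, $V_2$ and $V_3$, respectively.

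A vertex $w\in U$ is *free* if it lies in a side, and replacing it by any vertex of that side outside $U$ gives a junction with the same sides and clique. It is *exceptional* if it is neither free nor in $V_3$. A junction is *regular* if it has no exceptional vertex.

Call $w\in U$ *switching* if, possibly after exchanging $V_1$ and $V_2$, there is a partition $U-w=A\sqcup B$ such that
$$\begin{aligned}U+x+y&\text{ has classes }A+w+x\text{ and }B+y,\\ U+z+z'&\text{ has classes }A+z+z'\text{ and }B+w.\end{aligned}\tag{1}$$
There is at most one switching vertex. Indeed, the second line determines $A$. For two switching vertices $w,w'$, the sets $A+w$ and $A+w'$ would partition $U$, forcing $|U|=2$.

**Lemma 8.** Let $w\in U$ be exceptional, and put $W=U-w$.

(a) There is an edge $W+x_0+y_0+z_0$.

(b) The vertex $w$ is switching.

With the sides named as in (1), we also have:

(c) $w\notin V_2$ and $W\cap V_1=\varnothing$;

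(d) $(W,V_2)$ is standard.

In particular, an exceptional vertex lying in a side is the only vertex of $U$ in that side.

*Proof.* We suppress $W$ in the notation for edges, neighbourhoods and links.

(a) Suppose there is no edge $xyz$. By (B1), each $N(xy)$ misses $V_3$, so it meets $V_1$ or $V_2$. By (C2) and symmetry, we may assume that $w\sim x$ in the edges $wxy$. Then every $N(xy)$ misses $V_2$, and hence equals $V_1\setminus(W+x)$. In particular, $w\in V_1$.

Now $L(x)$ contains $K(V_2,V_1)$ and has no edge between $V_2$ and $V_3$. The split base $W+x$ is not a $V_1$-base, because $wxz$ is not an edge. Lemma 6 shows that $w$ is free, a contradiction.

(b) By (C1), $x_0\not\sim y_0$ in $x_0y_0z_0$, so $W+z_0$ is split. In $L(z_0)$, the vertex $w$ is adjacent to every $z\ne z_0$. If $w$ were outside the bipartite component, then $W+z_0$ would be a junction with clique $V_3$ containing $w$, which is impossible. So, by symmetry, we may assume that $w$ is on the side of $y_0$. There are moves
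$$(w,x_0,y_0)\to(z_0,x_0,y_0)\to\cdots\to(z_0,z,w).$$
Since $z_0\sim z$ in the last edge, $w\sim x_0$ in the first. These moves give the classes in (1), except that there might be a third class inside $W$.

By (B3), a vertex of that third class would lie outside $V_1\cup V_2\cup V_3$, and so be exceptional. But we have just shown that every exceptional vertex is equivalent to a side. Hence there is no third class.

(c) By (B3), $w\notin V_2$. The set $N(zz')$ contains $w$, and it misses $V_3$ because $w\not\sim z$. By (B2) and (B1), it contains some $x\in V_1\setminus U$. By (C1), $x\not\sim z$ in $W+x+z+z'$.

Suppose $u\in W\cap V_1$. Then $u\in A$ by (B3), and $u$ is free because it is not switching. So $U-u+x+z+z'$ is an edge, in which $x$ takes the place of $u$ and hence $x\sim z$. Both edges contain the face $W-u+x+z+z'$. This contradicts (C1).

(d) No vertex of $W$ is exceptional, so $W\subseteq V_2\cup V_3$, and $B=W\cap V_2$ by (B3). By (1), the faces $W+x+y$ and $W+w+y$ satisfy the definition of a standard pair. It remains to treat the faces $W+z+y$. The base $W+z$ is split, with $V_3$ on one side and $w$ on the other. It suffices to show that every $y$ lies on the side of $w$.

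Suppose first that $W+z$ is a junction. Its clique cannot meet both $V_1$ and $V_2$, since $x\not\sim y$ in every edge containing $W+x+y$. As $w\notin V_2$, its sides must be $V_3$ and $V_1$. Thus $zz'\in L(x_0)$ for every $z'\neq z$, and these edges have equivalent ends. By (J), the split base $W+x_0$ is a junction with clique $V_3$. This contradicts $y_0z_0\in L(x_0)$.

So $L(z)$ is connected. Suppose $y$ lies on the side of $V_3$, and take $v\in N(zy)$. Then $z\sim y\not\sim v$, so $W+y$ is split. Its link contains all the edges $wx$, which have equivalent ends. By (J), $W+y$ is a junction with clique $V_1$. Hence $N(zy)$ misses $V_1$. It also misses $V_3$, because $L(z)$ is bipartite. Now (B2) and (B3) give $y\sim v$, a contradiction. ∎

The *type* of a finite set $S\subseteq V_1\cup V_2\cup V_3$ is $(|S\cap V_1|,|S\cap V_2|,|S\cap V_3|)$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors.

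**Lemma 9.** If $U$ is a regular junction of type $\mathbf s$ with clique $V_3$, then $N(S)=V_3\setminus S$ for every face $S$ of type $\mathbf s+\mathbf e_3$.

*Proof.* First, every base $U'$ of type $\mathbf s$ with $U'\cap V_3=U\cap V_3$ is a junction with the same sides and clique. To see this, replace the vertices of $U\setminus U'$ one at a time, starting with the switching vertex if it is among them. The first replacement is possible by regularity. By (C1), each later vertex is still not switching when its turn comes, so it is free by Lemma 8(b).

Choose such a $U'$ with $U'\setminus V_3=S\setminus V_3$. Some $w\in U'$ is not equivalent to the two ends of the edges in the clique. By (B3), we may assume $w\in V_1$. For any $v\in V_3\setminus U'$, the base $U''=U'-w+v$ is split. By the first paragraph, its link contains $K(V_1,V_3)$ and has no edge between $V_1$ and $V_2$. By Lemma 6, it is a $V_3$-base or a junction with sides $V_1,V_3$.

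This remains true when $U''\cap V_3$ is replaced by any subset of $V_3$ of the same size. For size one, this holds because $v$ was arbitrary. For larger sizes, apply Lemma 7(b) or the last sentence of Lemma 8 repeatedly. In particular it is true of $S-w$, and in either case $N(S)=V_3\setminus S$. ∎

## 5. Regular junctions lie near corners

A *corner* is a block $Z$ that contains a $Z$-base. By Lemma 7(b), every face $S\subseteq Z$ then has $N(S)=V\setminus Z$. Together with (B1), this shows that distinct corners are disjoint.

**Proposition 10.** Every regular junction has at least $r-q$ vertices in some corner.

To prove this, fix a frame. Call a type $\mathbf a=(a_1,a_2,a_3)$ with sum $r$ *full* if all sets of that type are edges, and *empty* if none is. Throughout, $\{i,j,k\}=\{1,2,3\}$.

In an edge of a full type $\mathbf a$, vertices in the same block are equivalent by (B3). All edges of this type are connected by moves, so we may write $i\sim j$ when their vertices in $V_i$ and $V_j$ are equivalent. A full type $\mathbf a$ has the following properties.

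- **(F1)** At most one coordinate is zero, and not all coordinates are divisible by $q$. This follows from (C3).
- **(F2)** If $a_i,a_j\ge1$ and $\mathbf a+\mathbf e_i-\mathbf e_j$ is nonempty, then $i\sim j$. Indeed, some face of type $\mathbf a-\mathbf e_j$ has a neighbour in $V_i$, and (C2) applies.
- **(F3)** If $a_j,a_k\ge1$ and both $\mathbf a+\mathbf e_i-\mathbf e_j$ and $\mathbf a+\mathbf e_i-\mathbf e_k$ are empty, then $\mathbf a+2\mathbf e_i-\mathbf e_j-\mathbf e_k$ is full. This is (B2) applied to faces of type $\mathbf a+\mathbf e_i-\mathbf e_j-\mathbf e_k$.

Call a full type $\mathbf a$ an *$(i,j,k)$-strip* if $a_j,a_k\ge1$, the type $\mathbf a+\mathbf e_i-\mathbf e_j$ is nonempty, and the type $\mathbf a+\mathbf e_i-\mathbf e_k$ is empty.

**Lemma 11.** Let $\mathbf a$ be an $(i,j,k)$-strip.

(a) $q\nmid a_k$.

(b) Some base of type $\mathbf a-\mathbf e_j-\mathbf e_k$ is a $V_k$-base. If $a_j\ne2$, then $\mathbf a+\mathbf e_i-\mathbf e_j$ is full.

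(c) If $a_i\ge1$ and $a_j\ge2$, then $\mathbf a+2\mathbf e_k-\mathbf e_i-\mathbf e_j$ is an $(i,j,k)$-strip.

(d) $(a_i,a_j)$ is neither $(1,1)$ nor $(0,2)$.

*Proof.* Either $a_i=0$, or $i\sim j$ by (F2). So edges of type $\mathbf a$ have two classes, of sizes $a_i+a_j$ and $a_k$. This gives (a).

By Lemma 6, each base of type $\mathbf a-\mathbf e_j-\mathbf e_k$ is a $V_k$-base or a junction with sides $V_j,V_k$. At least one is a $V_k$-base, since $\mathbf a+\mathbf e_i-\mathbf e_j$ is nonempty.

Suppose another is a junction. It is not regular, since Lemma 9 would make $\mathbf a+\mathbf e_i-\mathbf e_j$ empty. Its exceptional vertex lies in $V_m$ for some $m\in\{j,k\}$. Lemma 8(a) gives an edge of type $\mathbf a+\mathbf e_i-\mathbf e_m$, so $m=j$. The last sentence of Lemma 8 gives $a_j-1=1$. This proves (b).

Put $\mathbf a'=\mathbf a+2\mathbf e_k-\mathbf e_i-\mathbf e_j$. If $a_i\ge1$, then (F2) shows that $\mathbf a+\mathbf e_k-\mathbf e_i$ and $\mathbf a+\mathbf e_k-\mathbf e_j$ are empty. So $\mathbf a'$ is full by (F3), and $\mathbf a'+\mathbf e_i-\mathbf e_k$ is empty. By (F1), this excludes $(a_i,a_j)=(1,1)$.

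If $a_j\ge2$, delete a vertex of $V_j$ from the $V_k$-base in (b). This gives a standard pair $(W,V_k)$. Lemma 7(a) excludes $(a_i,a_j)=(0,2)$, and gives an edge of type $\mathbf a-2\mathbf e_j+2\mathbf e_k=\mathbf a'+\mathbf e_i-\mathbf e_j$. This proves (c) and (d). ∎

**Lemma 12.** Every full type has a coordinate smaller than $q$.

*Proof.* Suppose $\mathbf a$ is full and all its coordinates are at least $q$. If some $\mathbf a+\mathbf e_i-\mathbf e_j$ is nonempty, then $\mathbf a$ is an $(i,j,k)$-strip, since otherwise (F2) gives an edge with one class. We can then apply Lemma 11(c) $q-1$ times. One of $a_k,a_k+2,\dots,a_k+2(q-1)$ is divisible by $q$, contrary to Lemma 11(a).

So (F3) applies in all three directions to every such type. Write $\mathbf a=q\mathbf m+\mathbf b$ with $m_i\ge1$ and $0\le b_i<q$. We may repeatedly add vectors $2\mathbf e_i-\mathbf e_j-\mathbf e_k$ to $\mathbf b$, and the type stays full as long as $\mathbf b$ stays nonnegative.

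We finish as in the well-known chameleon puzzle. By (F1), the sum of the $b_i$ is $q$ or $2q$, so it is not divisible by 3. Hence two coordinates, say $b_1\le b_2$, are congruent modulo 3. Repeat the following operations.

- If $b_1>0$, add $(-1,-1,2)$.
- If $b_1=0$ and $b_2,b_3>0$, add $(2,-1,-1)$.

The first operation decreases $b_1$ and preserves $b_2-b_1$. The second decreases $b_2-b_1$ by 3, keeping it nonnegative. So the process ends, with only one nonzero coordinate. The resulting full type has all coordinates divisible by $q$, contrary to (F1). ∎

*Proof of Proposition 10.* Call a full type $\mathbf a$ *good* if, whenever $a_i=0$, at least one of $\mathbf a+\mathbf e_i-\mathbf e_j$ and $\mathbf a+\mathbf e_i-\mathbf e_k$ is empty. For a regular junction of type $\mathbf s$ with clique $V_3$, Lemma 9 shows that $\mathbf s+2\mathbf e_3$ is good. It therefore suffices to prove the following statement.

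> For every good type $\mathbf a$ there is an index $k$ such that $V_k$ is a corner and $a_k\ge r-q+2$.

We use induction on $\sum a_i^2$. Order the coordinates so that $a_1\le a_2\le a_3$. Then $a_1<q$, $a_2\ge1$ and $a_3\ge r/3>q+1$. At least one of $\mathbf a+\mathbf e_1-\mathbf e_2$ and $\mathbf a+\mathbf e_1-\mathbf e_3$ is empty, by goodness if $a_1=0$ and by (F2) otherwise. Consider three cases.

1. If both are empty, put $\mathbf a'=\mathbf a+2\mathbf e_1-\mathbf e_2-\mathbf e_3$. This type is full by (F3). It is good because only its second coordinate can vanish, and $\mathbf a'+\mathbf e_2-\mathbf e_1$ is empty.
2. If $\mathbf a$ is a $(1,3,2)$-strip, put $\mathbf a'=\mathbf a+\mathbf e_1-\mathbf e_3$. This type is full by Lemma 11(b), and has positive coordinates.
3. If $\mathbf a$ is a $(1,2,3)$-strip and $a_2\ge a_1+2$, then $a_2\ge3$ by Lemma 11(d). Put $\mathbf a'=\mathbf a+\mathbf e_1-\mathbf e_2$. Again this type is full and has positive coordinates.

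In each case $\mathbf a'$ is good and has a smaller sum of squares. The index $k$ given by induction is not 1, since $a_1'\le q+1$. So $a_k\ge a_k'$, as required.

In the remaining case, $\mathbf a$ is a $(1,2,3)$-strip with $a_2-a_1\in\{0,1\}$. Apply Lemma 11(c) repeatedly. By Lemma 11(d), we must have $a_2=a_1+1$, and we end at $(0,1,r-1)$. By Lemma 11(b), $V_3$ is a corner. By Lemma 11(a), none of $1,3,\dots,a_1+a_2$ is divisible by $q$. Hence $a_1+a_2\le q-2$, and $k=3$ works. ∎

## 6. Proof of Theorem 2

**Lemma 13.** Let $(W,Y)$ be standard, with $|W\cap Z|\le r-q-3$ for every corner $Z$. For any distinct $y,y'\in Y\setminus W$, there are distinct $w,u\in W\setminus Y$ such that $(W-w-u+y+y',Y)$ is standard.

*Proof.* By Lemma 7(a), $W$ forms an edge with any three vertices of $Y\setminus W$. These edges are connected by moves, and in each of them all vertices of $Y$ are equivalent. Choose $w\in W\setminus Y$ in another class, and put $R=W-w$. By (C1),
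$$\text{any three vertices of $Y\setminus W$ are equivalent in every edge containing them and $R$.}\tag{2}$$
By Proposition 10, no base containing $R$ is a regular junction.

We claim that $R+x+y_0$ is not split whenever $x\notin Y\cup W$ and $y_0\in Y\setminus W$. Suppose it is. Every edge $W+x+y_0+v$ has $(W\cap Y)+y_0$ as one of its two classes, so $w\sim v$. Also $v\notin Y$ by Lemma 7(a). By (J), $R+x+y_0$ is a junction whose clique $G$ contains $w$ and misses $Y$. By (2), $Y$ does not meet both sides, so $Y$ is a side.

This junction has an exceptional vertex. By (1), that vertex is not equivalent to $w$ in $W+x+y_0+v$, so it lies in $Y$. By the last sentence of Lemma 8, it is $y_0$. Lemma 8(a) now gives an edge $R+x+y_1+v_1+z$, where $y_1\in Y$, the vertex $v_1$ is in the other side, and $z\in G$.

In the edge $R+x+y_0+y_1+v_1$ we have $y_0\sim y_1\not\sim v_1$. So $R+x+y_1$ is split too, and by the same argument it is a junction with side $Y$. But in its link, $v_1$ is adjacent both to $y_0\in Y$ and to $z\notin Y$. This contradiction proves the claim.

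Now let $U=R+y+y'$. It is split, with $w$ on one side and $Y$ contained in the other. Suppose the latter side contains some $x\notin Y$. Then an edge $U+x+v$ has $y'\sim x\not\sim v$, so $R+x+y$ is split, contrary to the claim. Hence $U$ is a $Y$-base or a junction with side $Y$.

If $U$ is a $Y$-base, then $U\not\subseteq Y$, since otherwise $Y$ would be a corner containing $R$. Apply Lemma 7(b).

If $U$ is a junction, it has an exceptional vertex $u$. Since $U-u$ meets $Y$, the block $Y$ plays the role of $V_2$ in Lemma 8. So $u\notin Y$ and $(U-u,Y)$ is standard. ∎

Call a set *balanced* if it has at most $r-2q$ vertices in each corner.

**Lemma 14.** A balanced base is neither a junction nor a $Y$-base for any block $Y$.

*Proof.* By Proposition 10 and Lemmas 7(b) and 8(d), such a base would give a standard pair $(W,Y)$ with $W$ balanced.

For any standard pair, (C3) shows that $b=|W\cap Y|+1$ is not divisible by $q$. Choose $1\le s\le q-1$ with $q\mid b+2s$. Applying Lemma 13 $s$ times gives a contradiction, provided its hypothesis holds before each application. It holds initially, since $r-2q\le r-q-3$.

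Suppose $Y$ is a corner. The other corners gain no vertices. Moreover $b+2s\le r-1$, so in fact $b+2s\le r-q$. Before each application, the current set therefore has at most $b+2s-3\le r-q-3$ vertices in $Y$.

Suppose $Y$ is not a corner. By (B2), $Y\setminus Z$ is infinite for every corner $Z$. At each step, choose $y,y'$ outside a corner containing the most vertices of the current set, if there are any corners. That corner gains no vertices, and every other corner then contains at most $(r-3)/2+2\le r-q-3$ vertices. ∎

The last lemma is a local version of the parity step of Balogh, Luo and Sankar [1].

**Lemma 15.** Let $U$ be a split base with at most $r-2q-2$ vertices in each corner. Then the edges containing $U$ have exactly two classes. If one class has size $a\ge2$, then $q\nmid a-2$, and there is a split base $U'$ such that:

- the edges containing $U'$ have a class of size $a-2$;
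- $|U'\cap Z|\le|U\cap Z|+1$ for every corner $Z$.

*Proof.* By Lemma 14, no base with at most two vertices outside $U$ is a junction. In particular, the sides $X,Y$ of $U$ partition $V\setminus U$.

*Step 1: every $w\in U$ is equivalent to a side.* Put $W=U-w$. Suppose $w,x,y$ are pairwise inequivalent in an edge $U+x+y$, where $x\in X$ and $y\in Y$. Take $v\in N(W+x+y)$ with $v\ne w$. By symmetry, assume $v\in X$, and let $y'$ be a neighbour of $v$ in $L(U)$.

The base $W+v$ is split, so its link is connected. Starting from $(w,x,y)$, we can therefore move to $(v,x,y)$, and then to $(v,w,y')$ or $(v,y',w)$. Moves in $L(U)$ then lead to $(x,w,y)$ or $(x,y,w)$. The first outcome gives $w\sim x$. The second permutes three classes cyclically while fixing $W$ pointwise. By (C1), $W$ then meets none of these classes, so there is a fourth class. Both outcomes are impossible.

Extend $(X,Y)$ to a partition of $V$ by putting each vertex of $U$ with its equivalent side.

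*Step 2: replacing a vertex of $U$ by another in the same part gives a split base with the same partition.* Say $w\in U\cap X$, and put $W=U-w$. For $v\in X\setminus W$, the base $W+v$ is split. For $v\in Y\setminus W$, its link has an edge $wx$ with equivalent ends, so it is not split, by (J).

Thus $X\setminus W$ is exactly the set of $v$ for which $W+v$ is split. The same description holds if we start from $W+x$ for any $x\in X\setminus U$. The classes of the vertices of $W$ are also unchanged, since $U$ and $W+x$ lie in a common edge. This proves Step 2. Only bases containing $W$ were used.

*Step 3: any two neighbourhoods contained in $Y$ intersect.* Otherwise, together with a neighbourhood contained in $X$, they give a frame. By (B2), every $N(U+y)$ with $y\in Y\setminus U$ lies in its third block $V_3$. Then $U$ is a $V_3$-base, contrary to Lemma 14.

*Step 4: construction of $U'$.* By symmetry, let $a=|U\cap X|+1\ge2$. By Lemma 14, $Y\setminus U$ is not contained in a block. Since corners are disjoint, we can choose distinct $y,y'\in Y\setminus U$ that do not lie in a common corner. Choose $w\in U\cap X$ and put $S=U-w+y+y'$.

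By Step 2, $yy'$ is not an edge of $L(U-w+x)$ for any $x\in X\setminus S$. So $N(S)\subseteq Y$. Likewise,
$$N(S-u+u')\subseteq Y$$
whenever $u\in S$ and $u'\notin U\cup S$ lie in the same part. If $u\in\{y,y'\}$ the same argument applies directly, and otherwise we apply it to $U-u+u'$. By Step 3, all these neighbourhoods intersect pairwise.

Take an edge $e=S+y''$. Every $u\in S\cap Y$ is equivalent to $y''$ by (C2). For distinct $u_1,u_2\in S\cap X$, choose $x\in X\setminus U$. We can make the moves
$$(u_1,u_2)\to(x,u_2)\to(x,u_1)\to(u_2,u_1),$$
by first moving the entry in the position of $y''$ to a suitable common neighbour before each of them. At the end we restore $y''$. Hence $u_1\sim u_2$.

So each of $e\cap X$ and $e\cap Y$ lies within a class. Since $|e\cap X|=a-2$, (C3) shows that $q\nmid a-2$ and that these are the two classes. Take $U'=S-u$ for any $u\in S\cap X$. This base is split and satisfies the required bound for each corner. It is balanced, so its link is connected and all edges containing it have the same class sizes as $e$. ∎

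*Proof of Theorem 2.* There is a face with at most $(r+1)/3$ vertices in each corner. If there are at least three corners, distribute its vertices evenly among three of them. Otherwise choose it outside the corners; this is possible because, by (B2), two blocks leave infinitely many vertices uncovered.

Extend this face to an edge. Delete the added vertex and a vertex inequivalent to it. This gives a split base $U_0$ with at most $(r+1)/3$ vertices in each corner.

Since $r\ge4q$ and $q\ge5$, we have $4r\ge15q+5$. Equivalently,
$$\frac{r+1}{3}+\frac{q-3}{2}\le r-2q-2.\tag{3}$$
By Lemma 15, the edges containing $U_0$ have two classes. Their sizes sum to $r$ and are not divisible by $q$. As $q$ is odd, one of these sizes, say $a$, satisfies $q\mid a-2s$ for some $1\le s\le(q-1)/2$. Since $a-2s>-q$, we have $a\ge2s$.

Apply Lemma 15 successively to the class sizes $a,a-2,\dots,a-2s+2$. Before each application, every corner has gained at most $s-1\le(q-3)/2$ vertices, so (3) guarantees the hypothesis. The last application gives $q\nmid a-2s$, a contradiction. ∎

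Corollary 3 follows from Theorems 1 and 2 and the results listed in the introduction.
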